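\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Leb}{\mathcal L}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Hyperbolic graphs of bounded degree]{Hyperbolic graphs of bounded degree induced by general iterated function systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lau and Wang attached to every contractive iterated function system (IFS) a hyperbolic graph whose boundary is H\"older equivalent to the attractor. For similitudes they proved that the graph has bounded degree exactly when the open set condition (OSC) holds. We treat general maps. Without conformality, smoothness or bounded distortion, we show that bounded degree implies the strong OSC and follows from a condition of Bandt--Graf type. We give necessary and sufficient conditions for every IFS on the line, for every IFS whose attractor has interior points, and for completely reducible affine IFSs. Finally, we prove that the Lau--Wang equivalence holds for all $C^{1,\omega}$ systems on an interval if and only if $\omega$ satisfies the Dini condition. The same threshold decides whether the OSC implies the strong OSC.
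\end{abstract}

\maketitle

\section{\bf Introduction}

The finite words of an iterated function system (IFS) form a tree, which records nothing about how the cells of the attractor $K$ are placed. Kaimanovich \cite{Ka} joined the words of neighboring cells of the Sierpi\'nski gasket, and obtained a Gromov hyperbolic graph with the gasket as its boundary. After extensions to other self-similar sets (\cite{LW1}, \cite{W}), Lau and Wang \cite{LW2} found a version of this \emph{augmented tree} that is hyperbolic, with boundary H\"older equivalent to $K$, for every contractive IFS. To study random walks one also wants the graph to have bounded degree. This part of their work is confined to similitudes, for which bounded degree is equivalent to the open set condition. Our purpose is to remove the restriction.

Let $\Omega\subset\R^d$ be open and connected. By an IFS we mean injective contractions $S_1,\dots,S_N:\Omega\to\Omega$, $N\ge2$, with a nonempty compact set $K=\bigcup_jS_j(K)\subset\Omega$. For a word $x=i_1\cdots i_m$, let $S_x=S_{i_1}\circ\cdots\circ S_{i_m}$, let $K_x=S_x(K)$, and let $R_x$ be the Lipschitz constant of $S_x$. We also require a number $0<r<1$ such that
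\begin{equation}\label{eq:r}
R_{xj}\ge rR_x\quad\text{for all words $x$ and letters $j$.}
\end{equation}
This is automatic in the setting of \cite[Example 2.1]{LW2}, where $\Omega=\R^d$ and $|S_j(a)-S_j(b)|\ge r|a-b|$, because the $S_j$ are then onto. Let $X_0$ consist of the empty word, and put
\[
X_n=\{i_1\cdots i_m:\ R_{i_1\cdots i_m}\le r^n<R_{i_1\cdots i_{m-1}}\},\qquad X=\bigcup_{n\ge0}X_n .
\]
Joining each $x\in X_{n+1}$ to its prefix in $X_n$ gives the \emph{coding tree} $(X,\E_v)$. An edge between two vertices of the same level is called \emph{horizontal}.

\begin{defn}[\cite{LW2}]
Fix $\kappa>0$. The \emph{augmented tree} $(X,\E)$ is obtained from the coding tree by joining distinct $x,y\in X_n$ whenever $\dist(K_x,K_y)\le\kappa r^n$. The graph $(X^\sim,\E)$ is its quotient, in which $x,y\in X_n$ are identified when $S_x=S_y$.
\end{defn}

By \cite[Theorems 1.2 and 1.3]{LW2} (see also \cite{KLW}), $(X,\E)$ is hyperbolic. Moreover, sending the limit of a ray to the point that it codes defines a bijection $\iota:\partial X\to K$ with
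\begin{equation}\label{eq:holder}
|\iota(\xi)-\iota(\eta)|\asymp r^{|\xi\wedge\eta|},
\end{equation}
where $|\xi\wedge\eta|$ is the Gromov product.

The IFS satisfies the \emph{open set condition} (OSC) if some nonempty bounded open $O\subset\Omega$ contains the sets $S_j(O)$ and these are pairwise disjoint. The \emph{strong} OSC (SOSC) asks in addition that $O\cap K\neq\emptyset$. The two are equivalent for similitudes, by a theorem of Schief \cite{S} that builds on Bandt and Graf \cite{BG}, and also for $C^{1+\alpha}$ conformal maps (\cite{PRSS}, \cite{Y}). Kong, Lau and Wang \cite{KLW} showed in great generality that bounded degree amounts to a uniform bound on the clustering of cells. Such a bound is known to be equivalent to the OSC for \emph{semiconformal} systems, in which the upper and lower Lipschitz constants of $S_x$ are comparable uniformly in $x$ (K\"aenm\"aki and Vilppolainen \cite{KV}; see also \cite{RV}). These proofs use the fact that $S_x$ carries cells of comparable size to cells of comparable size. This already fails for affine maps.

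Our first theorem needs no such hypothesis. Two words are \emph{incomparable} if neither is a prefix of the other. Following \cite{BG}, we say that the IFS satisfies (BG) if there are $\delta>0$ and a bounded set $E$, $K\subset E\subset\Omega$, such that
\begin{equation}\label{eq:BG}
\sup_{E}|S_x-S_y|\ge\delta R_x
\end{equation}
for all incomparable $x,y$. It satisfies (BG$^\sim$) if \eqref{eq:BG} holds instead for all $x,y$ with $S_x\ne S_y$.

\begin{theorem}\label{th:main}
For an arbitrary IFS, consider the statements:
\begin{enumerate}
\item[(a)] the IFS satisfies {\rm (BG)};
\item[(b)] the augmented tree $(X,\E)$ has bounded degree;
\item[(c)] some set of horizontal edges turns the coding tree into a hyperbolic graph of bounded degree for which $\iota$ is a bijection satisfying \eqref{eq:holder};
\item[(d)] the IFS satisfies the SOSC.
\end{enumerate}
Then {\rm (a) $\Rightarrow$ (b) $\Leftrightarrow$ (c) $\Rightarrow$ (d)}.
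\end{theorem}

For similitudes the OSC gives (a) at once: if $B(p,\delta)\subset O$, take $E=K\cup\{p\}$. Thus the theorem contains both \cite[Theorem 1.4]{LW2} and Schief's equivalence of the OSC and the SOSC. In general neither of the outer implications can be reversed (Examples \ref{ex:carpet} and \ref{ex:jordan}). The next two theorems give exact criteria in large classes.

Let $\Leb$ be Lebesgue measure. We call the IFS \emph{round} if there are $c>0$ and a bounded open $U\subset\Omega$ with $\Leb(S_x(U))\ge cR_x^d$ for all words $x$.

\begin{theorem}\label{th:round}
A round IFS has an augmented tree of bounded degree if and only if it satisfies the SOSC. If $d=1$, or if $K$ has nonempty interior, then the augmented tree has bounded degree if and only if the IFS is round and satisfies the SOSC.
\end{theorem}

On the line, roundness follows from assumption (A2) of \cite{LW2}, which says that the cells of level $n$ have diameter comparable to $r^n$. Under that assumption, then, bounded degree is equivalent to the SOSC for every IFS on the line.

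An affine IFS $S_j(\xi)=A_j\xi+b_j$ on $\R^d$ is \emph{completely reducible} if $\R^d$ is a direct sum of minimal nonzero subspaces invariant under all the $A_j$. Similitudes, diagonal systems and irreducible systems are of this kind.

\begin{theorem}\label{th:affine}
Let the IFS be affine and completely reducible, with $K$ not contained in a hyperplane. Then $(X,\E)$ has bounded degree if and only if {\rm (BG)} holds, and $(X^\sim,\E)$ has bounded degree if and only if {\rm (BG$^\sim$)} holds.
\end{theorem}

For similitudes with such a $K$, (BG$^\sim$) is one of Zerner's forms of the weak separation condition \cite{Z}, so the second assertion extends \cite[Theorem 1.5]{LW2}. A related projective separation condition was used by B\'ar\'any, K\"aenm\"aki and Yu \cite{BKY} for dominated, strongly separated planar systems. Complete reducibility cannot be omitted (Example \ref{ex:jordan}).

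It remains to ask whether the SOSC in Theorem \ref{th:round} can be replaced by the OSC, as it can for similitudes. On the line we find exactly how much smoothness this takes. Let $\omega$ be a concave modulus of continuity, that is, a continuous, increasing, concave function on $[0,\infty)$ with $\omega(0)=0$. A \emph{$C^{1,\omega}$ IFS} is an IFS on a bounded open interval whose derivatives are bounded away from zero and satisfy $|S_j'(t)-S_j'(t')|\le C\omega(|t-t'|)$.

\begin{theorem}\label{th:dini}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\int_0^1\omega(t)\,dt/t<\infty$;
\item[(ii)] for every $C^{1,\omega}$ IFS, the augmented tree has bounded degree if and only if the OSC holds;
\item[(iii)] for every $C^{1,\omega}$ IFS, the OSC implies the SOSC.
\end{enumerate}
If {\rm (i)} fails, there is a round $C^{1,\omega}$ IFS of four maps that satisfies the OSC but not the SOSC.
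\end{theorem}

The sufficiency of (i) rests on the classical bounded distortion estimate (see \cite{FL}, \cite{KV}). The new part is its necessity.

Section 2 contains two lemmas and the examples. Theorems \ref{th:main} and \ref{th:round} are proved in Section 3, Theorem \ref{th:affine} in Section 4, and Theorem \ref{th:dini} in Section 5. We close with some remarks in Section 6.

\section{\bf Augmented trees and clusters of cells}

We write $|D|$ for the diameter of a set, $\ell(x)$ for the length of a word, and $|x|=n$ for $x\in X_n$. The point coded by an infinite word $\alpha$ is $\pi(\alpha)$. With $R=\max_jR_j<1$, we have
\begin{equation}\label{eq:basic}
r^{\ell(y)}R_x\le R_{xy}\le R^{\ell(y)}R_x,\qquad\text{and}\qquad r^{n+1}<R_x\le r^n\ \text{ for }x\in X_n .
\end{equation}
Every infinite word has exactly one prefix in $X_n$, and distinct words of $X_n$ are incomparable.

Suppose horizontal edges are added to the coding tree, and let $d(x,y)$ be the graph distance. The Gromov product is $|x\wedge y|=\frac12(|x|+|y|-d(x,y))$. The graph is \emph{hyperbolic} if $|x\wedge y|\ge\min\{|x\wedge z|,|z\wedge y|\}-\Delta$ for some constant $\Delta$ and all $x,y,z$. For boundary points, $|\xi\wedge\eta|$ is the infimum of $\lim_m|x_m\wedge y_m|$ over rays $(x_m)$, $(y_m)$ from the root converging to $\xi$, $\eta$.

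The first lemma is essentially in \cite{LW2} and \cite{KLW}.

\begin{lemma}\label{lem:cluster}
The graph $(X,\E)$ has bounded degree if and only if for some, equivalently every, $c>0$,
\[
\sup_{n\ge0}\ \sup_{|D|\le cr^n}\#\{x\in X_n:\ K_x\cap D\ne\emptyset\}<\infty .
\]
The same holds for $(X^\sim,\E)$ if the maps $S_x$ are counted instead of the words.
\end{lemma}

\begin{proof}
The value of $c$ is irrelevant, since a set of diameter $cr^n$ is covered by boundedly many sets of diameter $c'r^n$. For $c=\kappa$ the vertices counted are pairwise adjacent, which gives necessity. Conversely, the neighbors of $x\in X_n$ lie in levels $n-1$, $n$, $n+1$, and their cells meet the closed $\kappa r^n$-neighborhood of $K_x$. This set has diameter at most $(|K|+2\kappa)r^n$.
\end{proof}

\begin{lemma}\label{lem:collapse}
Suppose that all degrees in $(X,\E)$ are at most $M$, and let $\alpha_0,\dots,\alpha_{M+1}$ be distinct infinite words. Then there is $c>0$ such that
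\[
\max_{i,j}|S_x(\pi(\alpha_i))-S_x(\pi(\alpha_j))|\ge cR_x\quad\text{for all words }x .
\]
In particular $|K_x|\ge cR_x$.
\end{lemma}

\begin{proof}
Choose $l$ so that the prefixes $z_i$ of length $l$ of the $\alpha_i$ are distinct. Given $x$, let $n$ be the least integer with $r^n<r^lR_x$. By \eqref{eq:basic}, $R_{xz_i}>r^n$, so the prefix of $x\alpha_i$ in $X_n$ is longer than $xz_i$. These $M+2$ prefixes are therefore distinct, and two of them are not adjacent. The corresponding points $S_x(\pi(\alpha_i))$ are more than $\kappa r^n\ge\kappa r^{l+1}R_x$ apart.
\end{proof}

\begin{exam}\label{ex:carpet}
\emph{The SOSC does not imply bounded degree.} Take three maps with linear part $\operatorname{diag}(\frac13,\frac14)$ and translations $(0,0)$, $(0,\frac34)$, $(\frac23,0)$. The images of the closed unit square are disjoint, so a slightly larger open square gives the SOSC. The attractor has infinitely many points on the vertical axis. If $\ell(x)=m$, then $S_x$ maps them into a set of diameter $4^{-m}$, while $R_x=3^{-m}$. By Lemma \ref{lem:collapse} the degree is unbounded.
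\end{exam}

\begin{exam}\label{ex:jordan}
\emph{Bounded degree does not imply {\rm (BG)}.} Let
\[
A=\frac12\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad S_0(\xi)=A\xi,\qquad S_1(\xi)=A\xi+(0,1).
\]
For $x=x_0\cdots x_{m-1}$ we have $m2^{-m}\le R_x\le(m+1)2^{-m}$ and
\[
S_x(0)=\sum_{k<m}x_k2^{-k}(k,1)\in K_x .
\]
So $K$ is not contained in a line, and each level of $X$ consists of all words of some length $m$.

We count the words $x$ of length $m$ with $S_x(0)$ in a given ball of radius $Cm2^{-m}$. Write $x=uz$ with $\ell(z)=\lfloor\log_2m\rfloor$ and $\ell(u)=p$. The radius is at most $2C2^{-p}$, and
\[
S_x(0)=S_u(0)+2^{-p}(a+pb,\,b),\qquad\text{where }(a,b)=S_z(0)\in[0,2]^2 .
\]
The second coordinates of the points $S_u(0)$ are $2^{1-p}$-separated, so boundedly many $u$ occur. Once $u$ is fixed, the first coordinate confines $b$ to an interval of length $O(1/p)=O(1/m)$. Different $z$ give values of $b$ at least $2/m$ apart, so boundedly many $z$ occur. By Lemma \ref{lem:cluster} the degree is bounded.

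Now let $x=0^p10^q$ and $y=0^p01^q$, with $p=2^{q+1}-q-2$ and $m=p+q+1$. Then $S_x-S_y$ is the constant
\[
2^{-p-q}\big(p+q+2-2^{q+1},\,1\big)=(0,2^{1-m}),
\]
whose length is at most $2R_x/m$. Letting $q\to\infty$ shows that (BG) and (BG$^\sim$) both fail.
\end{exam}

\section{\bf Proof of Theorem \ref{th:main} and Theorem \ref{th:round}}

\begin{lemma}\label{lem:overlap}
If the SOSC fails, then for every bounded open $V\subset\Omega$ meeting $K$ there are words $x,y$ with different first letters such that $S_x(V)\cap S_y(V)\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $O$ be the union of $S_z(V)$ over all words $z$, including the empty one. It is open by invariance of domain, lies within $|V|$ of $K$, meets $K$, and contains each $S_j(O)$. Hence two of the sets $S_j(O)$ intersect.
\end{proof}

The next proposition is the main step. Composing overlaps to multiply them is an idea of Bandt and Graf \cite{BG}. In our situation the resulting cells may have very different sizes, and we make no attempt to compare them. We work at the scale of the word with the largest Lipschitz constant, and count only the branches that leave this word.

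\begin{prop}\label{prop:clique}
Suppose the SOSC fails. Then for every $k$ there is $L$ such that every $u\in X$ has $k$ pairwise adjacent descendants in some level $n\le|u|+L$.
\end{prop}

\begin{proof}
Fix $p=\pi(\alpha)\in K$ and an open ball $B=B(p,\varepsilon)\subset\Omega$ with $4k\varepsilon\le\kappa r$. Let $w_0$ be the empty word. For $j=1,\dots,k$, apply Lemma \ref{lem:overlap} to $S_{w_{j-1}}(B)$ to get $x_j,y_j$ with different first letters such that
\begin{equation}\label{eq:meet}
S_{x_jw_{j-1}}(B)\cap S_{y_jw_{j-1}}(B)\ne\emptyset ,
\end{equation}
and put $w_j=x_jw_{j-1}$. Let $\mathcal W$ be the set of words $z_k\cdots z_1$ with $z_j\in\{x_j,y_j\}$, and let $L-1$ be their maximal length.

Given $u\in X$, put $\rho=\max_{w\in\mathcal W}R_{uw}$, and let $n$ be the least integer with $r^n<\rho$. Then $r\rho\le r^n$, and $|u|<n\le|u|+L$ by \eqref{eq:basic}.

We first show that the points $S_{uw}(p)$, $w\in\mathcal W$, are close together. If $w\ne w_k$, let $j$ be the least index with $z_j=y_j$. Then $w=vy_jw_{j-1}$ for some word $v$, and $w'=vx_jw_{j-1}$ also belongs to $\mathcal W$. Applying $S_{uv}$ to \eqref{eq:meet} shows that $S_{uw}(B)$ meets $S_{uw'}(B)$. Therefore $|S_{uw}(p)-S_{uw'}(p)|\le2\varepsilon\rho$. At most $k$ such steps lead from $w$ to $w_k$, so
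\begin{equation}\label{eq:diam}
\big|\{S_{uw}(p):\ w\in\mathcal W\}\big|\le4k\varepsilon\rho\le\kappa r^n .
\end{equation}

Now fix $w=z_k\cdots z_1\in\mathcal W$ with $R_{uw}=\rho$. Let $w^{(j)}$ be obtained from $w$ by replacing $z_j$ with the other member of $\{x_j,y_j\}$, and let $a_j$ be the prefix in $X_n$ of the infinite word $uw^{(j)}\alpha$. Every prefix of $uw$ has Lipschitz constant at least $\rho>r^n$, so $a_j$ is not a prefix of $uw$. Since $x_j$ and $y_j$ begin with different letters, the longest common prefix of $a_j$ and $uw$ is exactly $uz_k\cdots z_{j+1}$. Thus $a_1,\dots,a_k$ are distinct descendants of $u$. The cell $K_{a_j}$ contains $S_{uw^{(j)}}(p)$, so by \eqref{eq:diam} they are pairwise adjacent.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:main}]
(a) $\Rightarrow$ (b). Let $|D|\le r^n$ and $p\in D$. For $x\in X_n$ with $K_x\cap D\neq\emptyset$, the map $r^{-n}(S_x-p)$ is $1$-Lipschitz on $E$ and bounded there by $1+|E|$. By the Arzel\`a--Ascoli theorem, the family of all maps with these two properties is totally bounded in the supremum norm. By \eqref{eq:BG} and \eqref{eq:basic}, our maps are $\delta r$-separated. So their number is bounded independently of $n$ and $D$, and Lemma \ref{lem:cluster} applies.

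(b) $\Rightarrow$ (c). By Lemma \ref{lem:collapse}, $|K_x|\asymp r^n$ for $x\in X_n$. So the hypotheses of \cite[Theorems 1.2 and 1.3]{LW2} hold, and $(X,\E)$ itself is such a graph.

(c) $\Rightarrow$ (b). Distances and Gromov products now refer to the graph in (c). Let $|D|\le r^n$, and let $x,y\in X_n$ have cells meeting $D$. Take rays $(x_m)$ through $x$ and $(y_m)$ through $y$, with limits $\xi$ and $\eta$. Then $|\iota(\xi)-\iota(\eta)|\le(1+2|K|)r^n$. By \eqref{eq:holder}, there is a constant $C\ge0$ such that $|x_m\wedge y_m|\ge n-C$ for large $m$. Also $|x\wedge x_m|=|y\wedge y_m|=n$. Two applications of hyperbolicity give $|x\wedge y|\ge n-C-2\Delta$, that is, $d(x,y)\le2C+4\Delta$. As the graph has bounded degree, the number of such vertices is bounded. Lemma \ref{lem:cluster} gives (b).

(b) $\Rightarrow$ (d) follows from Proposition \ref{prop:clique}.
\end{proof}

For Theorem \ref{th:round} we use the area formula and three classical facts.
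\begin{itemize}
\item If uniformly Lipschitz maps $f_k$ from a ball of $\R^d$ into $\R^d$ converge uniformly to $f$, then $\det Df_k\to\det Df$ weakly$^*$ in $L^\infty$ \cite[Chapter 8]{D}.
\item A subset of $\R^d$ with empty interior has topological dimension at most $d-1$ \cite[Theorem IV\,3]{HW}.
\item A continuous map of a compact metric space onto a metric space of smaller topological dimension has a fiber of positive dimension \cite[Theorem VI\,7]{HW}.
\end{itemize}

\begin{proof}[\bf Proof of Theorem \ref{th:round}]
Suppose the IFS is round and $O$ is a set as in the SOSC. Taking a long prefix $w$ of a coding of a point of $O\cap K$, we get $S_w(U)\subset O$. The sets $S_{xw}(U)\subset S_x(O)$, $x\in X_n$, are pairwise disjoint. Each has measure at least $c\,r^{d(n+1+\ell(w))}$ and lies within $|U\cup K|\,r^n$ of $K_x$. Comparing volumes gives the bound in Lemma \ref{lem:cluster}. Together with Theorem \ref{th:main}, this proves the first assertion.

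For the second, it remains to show that bounded degree implies roundness. If $d=1$, take a bounded open interval $U$ with $K\subset U\subset\Omega$. Then $S_x(U)$ is an interval containing $K_x$, and $|K_x|\ge cR_x$ by Lemma \ref{lem:collapse}.

If $K$ has interior points, take an open ball $U$ with center $p$ and $\overline U\subset K$. Suppose that $\Leb(S_{x_k}(U))/R_{x_k}^d\to0$ for some words $x_k$. The maps
\[
f_k=\big(S_{x_k}-S_{x_k}(p)\big)/R_{x_k}
\]
are injective and $1$-Lipschitz, and we may assume that they converge uniformly on $\overline U$ to a map $f$. By the area formula, $\int_U|\det Df_k|=\Leb(f_k(U))\to0$. Hence $\det Df=0$ almost everywhere, and $\Leb(f(\overline U))=0$. So $f(\overline U)$ has topological dimension less than $d$, and $f$ has an infinite fiber. Applying Lemma \ref{lem:collapse} to codings of $M+2$ points of this fiber gives a contradiction.
\end{proof}

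\section{\bf Affine systems}

In this section $\Omega=\R^d$, $A_x$ is the linear part of $S_x$, and $R_x=\|A_x\|$. We first note a consequence of Theorem \ref{th:round}.

\begin{cor}
Suppose that the attractor of an affine IFS has nonempty interior. Then $(X,\E)$ has bounded degree if and only if the OSC holds and the maps are similitudes for some inner product on $\R^d$.
\end{cor}

\begin{proof}
Here roundness means that the matrices $|\det A_x|^{-1/d}A_x$ form a bounded set. If so, their closure is a compact subsemigroup of $GL_d(\R)$, hence a compact group, and it preserves an inner product. So necessity follows from Theorem \ref{th:round}. Conversely, such similitudes with the OSC satisfy (BG), as observed after Theorem \ref{th:main}.
\end{proof}

From now on assume the hypotheses of Theorem \ref{th:affine}. Then $\|T\|_K=\sup_K|T|$ is a norm on affine maps, and the Lipschitz constant of $T$ is at most $C_0\|T\|_K$ for some constant $C_0$. Let $\Gamma$ be the set of words of length at most $d$, and let $\|\cdot\|_V$ denote the norm of the restriction to an invariant subspace $V$. Part (i) of the next lemma is due to Feng \cite{F}.

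\begin{lemma}\label{lem:alg}
{\rm (i)} If $V$ is a minimal nonzero invariant subspace, there is $c_1>0$ such that for all words $x,y$, some $v\in\Gamma$ satisfies $\|A_{xvy}\|_V\ge c_1\|A_x\|_V\|A_y\|_V$.

{\rm (ii)} If $g$ is an affine map other than the identity, then the set $G_m=\{S_z^{-1}gS_z:\ \ell(z)\le m\}$ has more than $m$ elements.
\end{lemma}

\begin{proof}
(i) Let $P,Q$ be endomorphisms of $V$ of norm one. The span of the spaces $A_vQV$, $\ell(v)\le m$, grows strictly with $m$ until it is invariant, so it equals $V$ for $m=d$. Thus $\max_{v\in\Gamma}\|PA_vQ\|_V>0$. By compactness, this maximum is bounded away from zero.

(ii) We have $G_{m+1}=\{g\}\cup\bigcup_jS_j^{-1}G_mS_j$. So the sets $G_m$ either increase strictly or become constant, and it suffices to show that their union is infinite. Since $K$ lies in no hyperplane, $g(p)\ne p$ for some $p\in K$. Let $z$ run through the prefixes of a coding of $p$. Evaluating at $S_z^{-1}(p)\in K$ gives
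\[
\|S_z^{-1}gS_z-\mathrm{id}\|_K\ge|g(p)-p|/R_z\to\infty .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:affine}]
The proof of (a) $\Rightarrow$ (b) in Theorem \ref{th:main}, with maps counted instead of words, shows that (BG$^\sim$) implies bounded degree of $X^\sim$.

Suppose that (BG$^\sim$) fails. Then there is a sequence of pairs $(x,y)$ with $S_x\ne S_y$ and $\|S_x-S_y\|_K/R_x\to0$. By complete reducibility, after passing to a subsequence, there are a minimal invariant subspace $V$ and $c_0>0$ with $\|A_x\|_V\ge c_0R_x$ for all these pairs. We prove by induction on $k$:

\smallskip
\noindent $(P_k)$\ \ \emph{For every $\varepsilon>0$ there are words $w_1,\dots,w_k$ such that the maps $S_{w_j}$ are distinct and $\|S_{w_j}-S_{w_1}\|_K\le\varepsilon\|A_{w_1}\|_V$.}
\smallskip

The case $k=1$ is trivial. Assume $(P_k)$ and fix $\varepsilon>0$. Put
\[
m=k\,\#\Gamma,\qquad r_0=\min_j\|A_j^{-1}\|^{-1},\qquad c=c_0c_1r_0^m .
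\]
Take $w_1,\dots,w_k$ from $(P_k)$ with $c\varepsilon$ in place of $\varepsilon$, and let $\eta=c\varepsilon\|A_{w_1}\|_V$. Choose a pair from our sequence with $\|S_x-S_y\|_K\le\eta R_x$, and let $g=S_x^{-1}S_y$.

By Lemma \ref{lem:alg}(ii), there are $m+1$ words $z$ of length at most $m$ for which the maps $S_z^{-1}gS_z$ are distinct. For each of them, Lemma \ref{lem:alg}(i) gives $v\in\Gamma$ with
\[
\|A_{xzvw_1}\|_V\ge c_1\|A_{xz}\|_V\|A_{w_1}\|_V\ge cR_x\|A_{w_1}\|_V .
\]
Some $v$ serves $k+1$ of the words $z$. Hence for one of these, $u=zv$ satisfies $S_u^{-1}gS_u\ne S_{w_j}S_{w_1}^{-1}$ for all $j\le k$. This says that the $k+1$ words
\[
xuw_1,\ \dots,\ xuw_k,\ yuw_1
\]
have distinct maps. Each of these maps is within $\eta R_x$ of $S_{xuw_1}$ in the norm $\|\cdot\|_K$; for the last one we use $S_{uw_1}(K)\subset K$. Since $\eta R_x\le\varepsilon\|A_{xuw_1}\|_V$, we have proved $(P_{k+1})$.

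Apply $(P_k)$ with $\varepsilon=\min\{1,1/(2C_0)\}$. Then $\frac12R_{w_1}\le R_{w_j}\le\frac32R_{w_1}$. Let $n$ be the largest integer with $r^n\ge\max_jR_{w_j}$, and write $w_j=a_jt_j$ with $a_j\in X_n$. From
\[
r^{n+1}/3\le R_{w_j}\le r^nR^{\ell(t_j)}
\]
we see that the $t_j$ belong to a finite set independent of $k$. So the number of distinct maps $S_{a_j}$ tends to infinity with $k$. For $p\in K$, the cells $K_{a_j}$ all meet the set $\{S_{w_j}(p)\}_j$, which has diameter at most $2r^n$. By Lemma \ref{lem:cluster}, $X^\sim$ has unbounded degree. This proves the second assertion.

If $(X,\E)$ has bounded degree, then the SOSC holds by Theorem \ref{th:main}, so incomparable words have different maps. Thus $X^\sim=X$, and (BG$^\sim$) holds and implies (BG). The converse is part of Theorem \ref{th:main}.
\end{proof}

\section{\bf The Dini condition}

The counterexample in Theorem \ref{th:dini} is built in two steps. First we find a self-similar system in which separation fails, but as slowly as we please. Then, in the spirit of Denjoy's example, we change the maps near one orbit outside $K$, so that a small interval has pairwise disjoint images.

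Let $\lambda=1/100$. For parameters $(\tau,q)$ in $\mathcal P=[-2\lambda,2\lambda]\times[0.6,0.7]$, put
\[
F_i(t)=\lambda t+d_i,\qquad(d_0,d_1,d_2,d_3)=\big(0,\ \tfrac13,\ \tfrac13+\tau,\ 1-\lambda\big).
\]
The attractor $K$ lies in $[0,1]$ and contains $0$ and $1$. Except for the pair with indices $1$ and $2$, the intervals $F_i[0,1]$ are at least $0.3$ apart, and $q$ is at least $0.2$ away from all of them. Let $q_x=F_x(q)$ and $\Lambda=K\cup\{q_x:\ x\text{ a word}\}$. This is a compact subset of $[0,1]$ which depends continuously on $(\tau,q)$.

A \emph{pair of length $m$} consists of two words $x,y$ of length $m$, beginning with $1$ and $2$ respectively. Define $g=g_{x,y}(\tau)$ by $F_y(t)=F_x(t+g)$, that is, $g=\lambda^{-m}(F_y(0)-F_x(0))$. This is an affine function of $\tau$ with slope between $\frac12\lambda^{-m}$ and $2\lambda^{-m}$. The sixteen \emph{children} $(xi,yj)$ of the pair have values $g'=(g+d_j-d_i)/\lambda$. Consequently:
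\begin{enumerate}
\item[(G1)] $|g'|-1\ge(|g|-1)/\lambda$ for every child;
\item[(G2)] if $|g|=1$, one child has $|g'|=1$ and the others have $|g'|\ge30$;
\item[(G3)] the child $(x0,y0)$ has $g'=g/\lambda$.
\end{enumerate}

\begin{prop}\label{prop:slow}
Let $0.1\ge\rho_0\ge\rho_1\ge\cdots$ be positive numbers tending to zero. There is $(\tau,q)\in\mathcal P$ such that the infimum of $|g_{x,y}(\tau)|$ over all pairs is zero, and for every word $x$ of length $n$,
\begin{equation}\label{eq:isolated}
\dist\big(q_x,\ K\cup\{q_y:\ y\ne x,\ \ell(y)\ge n\}\big)\ge\lambda^n\rho_n .
\end{equation}
\end{prop}

\begin{proof}
For each $m\ge1$ consider the following open condition on $(\tau,q)$:
\[
(C_m)\qquad\dist\big(q\pm g_{x,y}(\tau),\Lambda\big)>\rho_m\quad\text{for both signs and all pairs of length }m .
\]
The inequality is automatic for a pair with $|g|\ge0.9$. Call $\tau$ \emph{terminal} if, for some $T$, the minimum of $|g(\tau)|$ over the pairs of length $T$ equals $1$. Call an interior point $(\tau,q)$ of $\mathcal P$ \emph{good} if $\tau$ is terminal and all $(C_m)$ hold. The point $(\lambda,0.65)$ is good, by (G1) and $g_{1,2}(\lambda)=1$.

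\medskip
\noindent\emph{Claim. Let $(\tau,q)$ be good and $0<\delta<1$. Every neighborhood of $(\tau,q)$ contains a good point $(\tau',q')$ such that $|g(\tau')|<\delta$ for some pair.}
\medskip

By (G1) and (G2), there are $T$ and $M\ge1$ such that in each length $m\ge T$, exactly $M$ pairs have $|g(\tau)|=1$ and all others have $|g(\tau)|\ge10$. Choose $\eta>0$ so that the closed square with center $(\tau,q)$ and side $2\eta$ lies in the given neighborhood and in the interior of $\mathcal P$, and so that $(C_m)$ holds on it for $m<T$. Then choose successively $k\ge1$, $l>k$ and $n>T$ with
\[
8M(16\lambda)^k<\delta,\qquad 6\cdot16^kM(4\lambda)^l<\eta,\qquad \rho_n\le\lambda^l,\quad4\lambda^n<\eta .
\]

Call the $M$ pairs of length $n$ with $|g(\tau)|=1$ \emph{active}. If $|\tau'-\tau|\le4\lambda^n$, then $|g(\tau')-g(\tau)|\le8\lambda^{n-m}$ for pairs of length $m$. Hence for such $\tau'$:
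\begin{itemize}
\item all pairs of length $m$, $T\le m<n$, have $|g(\tau')|\ge0.9$;
\item the inactive pairs of length $n$, and by (G1) all their descendants, have $|g(\tau')|\ge2$.
\end{itemize}

We first choose $\tau'$. Let $Z$ be the union of the intervals $\{t:\ |g(t)|\le1\}$ over the $16^kM$ pairs of length $n+k$ that descend from active pairs. Then
\[
\Leb(Z)\le16^kM\cdot4\lambda^{n+k}<\delta\lambda^n/2 .
\]
Fix an active pair $(x,y)$, and let $\tau_*$ be the zero of $g_{x,y}$. Then $|\tau_*-\tau|\le2\lambda^n$, and $\tau_*\in Z$ by (G3). Let $\tau'$ be the right endpoint of the component of $Z$ containing $\tau_*$. We have $|\tau'-\tau|\le4\lambda^n$ and $|g_{x,y}(\tau')|<\delta$. The point $\tau'$ lies in one of the intervals forming $Z$ and in the interior of none. So the minimum of $|g(\tau')|$ in length $n+k$ is $1$, and $\tau'$ is terminal.

Next we choose $q'$. A pair of length at least $T$ with $|g(\tau')|<0.9$ is active or descends from an active pair, and has length less than $n+k$. There are at most $16^kM$ such pairs. By (G3), each has $|g(\tau')|\ge\lambda^k>\lambda^l$. Let $h=\pm g(\tau')$ for one of them. For the parameters $(\tau',q')$,
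\[
\Lambda\subset\{q'\}\cup\{F_z(q'):\ 1\le\ell(z)<l\}\cup\bigcup_{\ell(z)=l}F_z[0,1].
\]
The point $q'+h$ is more than $\lambda^l$ from $q'$. There are fewer than $2\cdot4^l$ other points and intervals in this list. For each of them, the $q'$ that bring $q'+h$ within $\lambda^l$ of it form an interval of length at most $3\lambda^l$. Altogether, over all $h$, we exclude a set of $q'$ of measure at most $12\cdot16^kM(4\lambda)^l<2\eta$. Choose a remaining $q'$ with $|q'-q|\le\eta$. Since $\lambda^l\ge\rho_m$ for $m\ge n$, all the conditions $(C_m)$ hold at $(\tau',q')$. The claim follows.

\medskip
The claim yields nested closed squares $Q_1\supset Q_2\supset\cdots$, centered at good points, such that throughout $Q_j$ the conditions $(C_1),\dots,(C_j)$ hold and some pair has $|g|<2^{-j}$. At a point $(\tau,q)$ of their intersection, all $(C_m)$ hold and $\inf|g|=0$.

It remains to check \eqref{eq:isolated}. A point $p$ of the set in \eqref{eq:isolated} has the form $F_y(p')$ with $\ell(y)=n$ and $p'\in\Lambda$, where $p'\in\bigcup_iF_i[0,1]$ if $y=x$. If $y=x$, then $|q_x-p|\ge0.2\lambda^n$. Otherwise write $x=ux'$ and $y=uy'$, where $x',y'$ have different first letters. If these letters are not $1$ and $2$, then $|q_x-p|\ge0.3\lambda^{\ell(u)}$. If they are $1$ and $2$, in either order, then $(C_m)$ with $m=\ell(x')\le n$ gives
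\[
|q_x-p|=\lambda^n|q\pm g-p'|>\lambda^n\rho_m\ge\lambda^n\rho_n .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:dini}]
For any $a>0$ and $0<b<1$, condition (i) is equivalent to $\sum_k\omega(ab^k)<\infty$.

(i) $\Rightarrow$ (ii). By the chain rule, the oscillation of $\log|S_x'|$ on $\Omega$ is at most $C\sum_k\omega(|\Omega|R^k)$. Hence $|S_x'|\ge cR_x$ on $\Omega$. Under the OSC, the sets $S_x(O)$, $x\in X_n$, are disjoint, have measure at least $c\,r^{n+1}\Leb(O)$, and lie within $|\Omega|r^n$ of $K_x$. Lemma \ref{lem:cluster} gives bounded degree. The converse, and also the implication (ii) $\Rightarrow$ (iii), follow from Theorem \ref{th:main}.

It remains to construct the example when (i) fails. We may assume $\omega(1)=1$. For a small constant $0<\gamma<\frac12$, put
\[
\varepsilon_n=\gamma\,\omega(\lambda^{2n}),\qquad\sigma_0=1/900,\qquad\sigma_{n+1}=(1-\varepsilon_n)\sigma_n .
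\]
Then $\sigma_n\ge\lambda^{n+2}$, and $\sigma_n\to0$ because $\sum\varepsilon_n=\infty$. Take $(\tau,q)$ from Proposition \ref{prop:slow} with $\rho_n=3\sqrt{\sigma_n}$. For $\ell(x)=n$, let $J_x\subset I_x$ be the open intervals with center $q_x$ and radii $\lambda^n\sigma_n$ and $\lambda^n\sqrt{\sigma_n}$. By \eqref{eq:isolated}, the $I_x$ are pairwise disjoint and
\begin{equation}\label{eq:far}
\dist(I_x,K)\ge2\lambda^n\sqrt{\sigma_n}\ge\lambda^{2n+2}.
\end{equation}
In particular $I_x\subset[0,1]$.

\medskip
\noindent\emph{The maps.} Fix a smooth nondecreasing $\psi$ with $\psi(v)=v$ on $[-1,1]$ and $\psi'=0$ outside $[-2,2]$. Fix also a smooth $\chi:\R\to[0,1]$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. The function
\[
\varphi_n(v)=\sigma_n\,\psi(v/\sigma_n)\,\chi(v/\sqrt{\sigma_n})
\]
equals $v$ for $|v|\le\sigma_n$. With $C$ depending only on $\psi$ and $\chi$,
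\begin{equation}\label{eq:phi}
-C\sqrt{\sigma_n}\le\varphi_n'\le C,\qquad|\varphi_n''|\le C/\sigma_n .
\end{equation}
Define
\[
h_x(t)=\varepsilon_n\lambda^n\varphi_n\big(\lambda^{-n}(t-q_x)\big)\quad(n=\ell(x)),\qquad H(t)=t-\sum_xh_x(t).
\]
The $h_x$ are supported in the disjoint intervals $I_x$, and their $C^1$ norms tend to zero. So $H$ is $C^1$, and $|H'-1|\le C\gamma\le\frac12$ if $\gamma$ was chosen small enough. By \eqref{eq:phi}, the bound $\sigma_n\ge\lambda^{n+2}$ and the concavity of $\omega$,
\[
|h_x'(t)-h_x'(t')|\le C'\omega(\lambda^{2n})\min\big\{1,\ \lambda^{-2n}|t-t'|\big\}\le C'\omega(|t-t'|).
\]
At most two terms contribute to $H'(t)-H'(t')$, so $H$ is of class $C^{1,\omega}$.

Let $S_i=F_i\circ H$ on $\Omega=(-1,2)$. These maps send $\Omega$ into itself and satisfy $\lambda/2\le S_i'\le2\lambda$. They agree with the $F_i$ on $K$, so $K$ is their attractor.

\medskip
\noindent\emph{The Lipschitz constants.} By \eqref{eq:phi}, $H'\le1+Ca_n$ on $I_y$ when $\ell(y)=n$, where
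\[
a_n=\varepsilon_n\sqrt{\sigma_n}\le2\big(\sqrt{\sigma_n}-\sqrt{\sigma_{n+1}}\big).
\]
The sequence $a_n$ is decreasing and summable, and $H'=1$ outside the $I_y$. The image of a point of $\Omega$ under $k$ of the maps is within $(2\lambda)^k\le\lambda^{k/2}$ of $K$. By \eqref{eq:far}, it can lie in $I_y$ only if $\ell(y)\ge k/4-1$. So the products of $H'$ along orbits are uniformly bounded above. Since $|K_x|=\lambda^{\ell(x)}$, we obtain
\[
\lambda^{\ell(x)}\le R_x\le C''\lambda^{\ell(x)} .
\]
Thus \eqref{eq:r} holds for some $r$, and $\{S_i\}$ is a round $C^{1,\omega}$ IFS.

\medskip
\noindent\emph{The OSC holds.} On $J_x$ we have $H(t)=q_x+(1-\varepsilon_n)(t-q_x)$, so $S_i(J_x)=J_{ix}$. The $J_x$ are pairwise disjoint, and we can take $O=\bigcup_xJ_x$.

\medskip
\noindent\emph{The SOSC fails.} An open set $V$ meeting $K$ contains an interval $I=F_w[0,1]$. The endpoints of $I$ lie in $K$ and the maps are increasing, so $S_x(I)=F_x(I)$ for every $x$. Choose a pair $(x,y)$ with $|g_{x,y}(\tau)|<|I|$. Then $F_y(I)=F_x(I+g_{x,y}(\tau))$ meets $F_x(I)$. If $V$ contains all the $S_i(V)$, it follows that $S_1(V)\cap S_2(V)\ne\emptyset$.
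\end{proof}

\section{\bf Remarks}

Proposition \ref{prop:clique} shows that the SOSC already follows if there is one $M$ such that $(X,\E)$ contains balls of arbitrarily large radius on which the degree is at most $M$. For a round IFS, this local property therefore forces the degree to be bounded on the whole graph.

The proof of that proposition uses Euclidean space only to know that the $S_j$ are open maps. So the implication (b) $\Rightarrow$ (d) remains true for open injective contractions of any metric space that satisfy \eqref{eq:r} and have a compact attractor.

We have not found a necessary and sufficient separation condition in the remaining case, where $d\ge2$, $K$ has empty interior, and the IFS is neither round nor covered by Theorem \ref{th:affine}. There we know only the implications of Theorem \ref{th:main}. By Examples \ref{ex:carpet} and \ref{ex:jordan}, a criterion valid for all systems would have to lie strictly between (BG) and the SOSC, even for affine maps of the plane.

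\end{document}
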